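\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title{Quasilinear equations with gradient terms\\ and signed measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem
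\[
-\Delta_p u+H(x,u,\nabla u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $H$ is comparable to $|\nabla u|^q$ and $\mu$ is a bounded measure of any sign and size. For $p-1<q\le p$ we prove that a renormalized solution exists if and only if $\mu$ vanishes on the sets of zero $W^{1,q/(q+1-p)}$-capacity and the problem has a subsolution. This covers absorption and source terms together, and needs no convexity or monotonicity of $H$. The range is optimal: the criterion is false for every $q>p$. In large enough dimension it is false even for $-\Delta_p z=|\nabla z|^q+\omega$ with $\omega\ge0$, where decreasing the datum can destroy all the solutions.
\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\R^N$ with smooth boundary, $N\ge2$ and $1<p\le N$. We ask for which bounded Radon measures $\mu$, of any sign, one can solve
\begin{equation}
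-\Delta_p u+H(x,u,\nabla u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \label{P}
\end{equation}
Here $\Delta_pu=\dv A(\nabla u)$ with $A(\xi)=|\xi|^{p-2}\xi$, and $H$ is a Carath\'eodory function such that
\begin{equation}
c_0|\xi|^q-\ell(x)\le H(x,t,\xi)\le c_1|\xi|^q+\ell(x), \label{H}
\end{equation}
where $q>p-1$, $0<c_0\le c_1$ and $0\le\ell\in L^1(\Omega)$. The examples to keep in mind are the absorption problem
\begin{equation}
-\Delta_p u+|\nabla u|^q=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \label{abs}
\end{equation}
and the source problem
\begin{equation}
-\Delta_p z=|\nabla z|^q+\omega\quad\text{in }\Omega,\qquad z=0\quad\text{on }\partial\Omega. \label{sou}
\end{equation}
For signed data these are the same problem, through $z=-u$, $\omega=-\mu$. We use the exponents
\[
s=\frac{q}{p-1},\qquad q_*=s'=\frac{q}{q+1-p},\qquad q_c=\frac{N(p-1)}{N-1}.
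\]

Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron \cite{BGV} proved that (\ref{P}) can have a solution only if $\mu$ vanishes on the sets of zero $W^{1,q_*}$-capacity. They asked whether this is enough for (\ref{abs}) when $\mu\ge0$. They obtained a nonnegative solution in two cases \cite[Theorems 5.5 and 5.8]{BGV}. In the first one, $q\le p$ and $\mu$ vanishes on the sets of zero $W^{1,p}$-capacity; this follows the work \cite{BGO} on $q=p$. In the second one, $1<q\le p$ or $p=2$, and $\mu$ has compact support and is bounded by a multiple of the $W^{1,q_*}$-capacity.

When $\mu$ has a negative part, its size also matters. Solutions were constructed when $|\mu|$ is bounded by a \emph{small} multiple of the capacity in \cite{HMV}, \cite{Ph}, \cite{NP1}, \cite{NP3}. Oscillating data are treated in \cite{JMV} for $q=p$ and in \cite{NP2} for $q>p$. For data which are not small, the natural tool is the method of sub- and supersolutions. It is classical for $q\le p$ with Lipschitz barriers \cite{BMP}, and its use with measure data was studied for $p=2$ by Alaa and Pierre \cite{AP}. This leads to the following question, which contains the one of \cite{BGV} since $0$ is a subsolution of (\ref{abs}) when $\mu\ge0$.

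\medskip
\textit{Let $\mu$ be a signed measure which vanishes on the sets of zero $W^{1,q_*}$-capacity. Does every subsolution of (\ref{P}) lie below a solution?}
\medskip

We show that, in the class (\ref{H}), the answer is yes exactly when $q\le p$. Section 2 collects what we need on renormalized solutions. In Section 3 we give the positive answer for $p-1<q\le p$, see Theorem \ref{main}, and we apply it to (\ref{abs}) and (\ref{sou}). In Section 4 we give the negative answer for every $q>p$, see Theorem \ref{no1}. Theorem \ref{no2} shows that the answer is negative for $H=|\nabla u|^q$ itself when moreover $q_*<N-1$, and for (\ref{sou}) with $\omega\ge0$ when $q_*^2<N-1$. We end with the questions left open.

\section{Notions of solutions}

We write $\M_b(\Omega)$ for the bounded Radon measures in $\Omega$ and $\M_b^+(\Omega)$ for the nonnegative ones. Measures and functions on $\Omega$ are extended by $0$ when needed. For $r>1$ and $K$ compact, let
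\[
\Cp_{1,r}(K)=\inf\{\|\zeta\|_{W^{1,r}(\R^N)}^r:\ \zeta\in\mathcal D(\R^N),\ \chi_K\le\zeta\le1\},
\]
with the usual extension to Borel sets. Sobolev functions are identified with their quasi-continuous representatives. We call $\M_b^r(\Omega)$ the set of $\beta\in\M_b(\Omega)$ which vanish on the sets of zero $\Cp_{1,r}$. For such a measure,
\begin{equation}
\lim_{\delta\to0}\ \sup\Big\{\int\zeta\,d|\beta|:\ 0\le\zeta\le1,\ \|\zeta\|_{W^{1,r}(\R^N)}\le\delta\Big\}=0, \label{diff}
\end{equation}
because a sequence tending to $0$ in $W^{1,r}$ has a subsequence tending to $0$ quasi-everywhere. The notation $\beta=\beta_0+\beta_s^+-\beta_s^-$ always refers to the exponent $p$: $\beta_0\in\M_b^p(\Omega)$, and $\beta_s$ is concentrated on a set of zero $\Cp_{1,p}$.

The Wolff potential of a bounded measure $\gamma\ge0$ is the lower semicontinuous function
\[
\W_r[\gamma](x)=\int_0^1\big(t^{r-N}\gamma(B(x,t))\big)^{\frac1{r-1}}\frac{dt}{t}.
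\]
It is bounded if $r>N$. If $r\le N$, then by \cite[Proposition 6.3.12]{AH}
\begin{equation}
\Cp_{1,r}(\{\W_r[\gamma]>a\})\le Ca^{1-r}\gamma(\R^N)\qquad\forall a>0. \label{weak}
\end{equation}

\subsection{Renormalized solutions}

Let $T_k(t)=\max(-k,\min(k,t))$. For $\beta\in\M_b(\Omega)$ consider
\begin{equation}
-\Delta_pu=\beta\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \label{lin}
\end{equation}

\begin{definition}[\cite{DMOP}]
A measurable, a.e.\ finite function $u$ is a renormalized solution, or \textbf{R-solution}, of (\ref{lin}) if $T_k(u)\in W_0^{1,p}(\Omega)$ for all $k>0$, $|\nabla u|^{p-1}\in L^r(\Omega)$ for all $r<N/(N-1)$, and
\begin{equation}
\int_\Omega A(\nabla u)\cdot\nabla(h(u)\varphi)\,dx=\int_\Omega h(u)\varphi\,d\beta_0+h(\infty)\int_\Omega\varphi\,d\beta_s^+-h(-\infty)\int_\Omega\varphi\,d\beta_s^- \label{ren}
\end{equation}
whenever $h\in W^{1,\infty}(\R)$, $h'$ has compact support, $\varphi\in W^{1,r}(\Omega)$ with $r>N$, and $h(u)\varphi\in W_0^{1,p}(\Omega)$.
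\end{definition}

An R-solution is finite $\Cp_{1,p}$-quasi-everywhere. If $u\in W_0^{1,p}(\Omega)$ and $\beta=-\Delta_pu$ is a bounded measure, then $\beta\in\M_b^p(\Omega)$, any bounded function of $W_0^{1,p}(\Omega)$ is a test function, and $u$ is an R-solution. We also use the following known results.

\begin{theorem}\label{known}
(i) {\rm(\cite[Theorem 4.1 and \S5]{DMOP})} Let $u_n$ be R-solutions of (\ref{lin}) with data $\beta_n$ bounded in $\M_b(\Omega)$. Then $(|\nabla u_n|^{p-1})$ is bounded in $L^r(\Omega)$ for all $r<N/(N-1)$. Along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., where $u$ is a.e.\ finite and $T_k(u)\in W_0^{1,p}(\Omega)$ for all $k$.

(ii) {\rm(\cite[Theorem 3.4]{DMOP})} Assume moreover that $\beta_n=\beta_0+f_n+\lambda_n-\eta_n$, where $f_n\to0$ in $L^1(\Omega)$ and $\lambda_n,\eta_n\in\M_b^+(\Omega)$ converge narrowly to $\beta_s^+,\beta_s^-$. Then $u$ is an R-solution of (\ref{lin}).

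(iii) {\rm(\cite{PV}, \cite[Theorem 3.8]{BNV})} If $p<N$, any R-solution of (\ref{lin}) satisfies
\[
\pm u\le C\big(\W_p[\beta^\pm]+|\beta|(\Omega)^{1/(p-1)}\big)\quad\text{a.e.\ in }\Omega,\qquad C=C(N,p,\Omega).
\]
\end{theorem}

The next lemma is a smooth version of the description of truncates in \cite{DMOP}.

\begin{lemma}\label{trunc}
Let $v$ be an R-solution of (\ref{lin}). Set $h_k(t)=\min(1,(2-|t|/k)^+)$ and
\[
v_k=\int_0^vh_k(t)^{\frac1{p-1}}dt,\qquad \lambda_k^\pm=\frac1k|\nabla v|^p\chi_{\{k<\pm v<2k\}}.
\]
Then $v_k\in W_0^{1,p}(\Omega)$, and $-\Delta_pv_k=h_k(v)\beta_0+\lambda_k^+-\lambda_k^-$ has total variation at most $|\beta|(\Omega)$. Moreover $\lambda_k^\pm\to\beta_s^\pm$ narrowly, and for any Lipschitz function $\zeta\ge0$ on $\R^N$,
\begin{equation}
\int_\Omega\zeta\lambda_k^\pm\,dx\le\int_\Omega\zeta\,d|\beta|+\int_\Omega|\nabla v|^{p-1}|\nabla\zeta|\,dx. \label{lam}
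\end{equation}
\end{lemma}

\begin{proof}
Since $A(\nabla v_k)=h_k(v)A(\nabla v)$, the equation for $v_k$ is (\ref{ren}) with $h=h_k$. The functions $\hat h_k^\pm(t)=(1-h_k(t))\chi_{\{\pm t>0\}}$ vanish at $0$, so (\ref{ren}) gives, for any Lipschitz $\zeta$,
\[
\int_\Omega\zeta\lambda_k^\pm dx=\int_\Omega\zeta\,d\beta_s^\pm\pm\int_\Omega\hat h_k^\pm(v)\zeta\,d\beta_0\mp\int_\Omega\hat h_k^\pm(v)A(\nabla v)\cdot\nabla\zeta\,dx.
\]
This implies (\ref{lam}), and with $\zeta=1$ the bound on the total variation. The last two integrals tend to $0$ by dominated convergence, which gives the narrow convergence.
\end{proof}

\subsection{Admissible measures and subsolutions}

We write $H[u]=H(\cdot,u,\nabla u)$.

\begin{definition}
A function $u$ is an R-solution of (\ref{P}) if $H[u]\in L^1(\Omega)$ and $u$ is an R-solution of (\ref{lin}) with $\beta=\mu-H[u]$. In that case $\mu$ is called \textbf{admissible}. A \textbf{subsolution} of (\ref{P}) is an R-solution of the same problem with a datum $\nu\in\M_b(\Omega)$ such that $\nu\le\mu$.
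\end{definition}

By (\ref{H}), the condition $H[u]\in L^1(\Omega)$ means that $|\nabla u|^q\in L^1(\Omega)$. By \cite[Proposition 4.3]{BGV},
\begin{equation}
\text{every admissible measure belongs to }\M_b^{q_*}(\Omega). \label{nec}
\end{equation}

\section{Existence in the case $q\le p$}

Our main result is the following.

\begin{theorem}\label{main}
Assume (\ref{H}) with $p-1<q\le p$, and let $\mu\in\M_b(\Omega)$. Then (\ref{P}) has an R-solution if and only if $\mu\in\M_b^{q_*}(\Omega)$ and (\ref{P}) has a subsolution.

More precisely, if $\mu\in\M_b^{q_*}(\Omega)$ and $v$ is an R-solution with datum $\nu\le\mu$, then (\ref{P}) has an R-solution $u\ge v$ such that
\begin{equation}
\int_\Omega|\nabla u|^qdx\le C\Big((\mu-\nu)(\Omega)+\int_\Omega(|\nabla v|^q+\ell)\,dx\Big),\qquad C=C(p,q,c_0,c_1). \label{energy}
\end{equation}
\end{theorem}

\begin{remark}
No supersolution is required. The subsolution may be unbounded from both sides, and for $q<p$ both $\mu^+$ and $\mu^-$ may charge sets of zero $\Cp_{1,p}$. The values $q\le1$ are allowed, and the proof does not use the smoothness of $\Omega$.
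\end{remark}

The difficulty is to prevent the concentration of $|\nabla u_k|^q$ along a sequence of approximate solutions. On sets of small $\Cp_{1,q_*}$ this follows from the equation. Outside a suitable set of this kind we obtain it from a pointwise bound on $u_k$, see Lemma \ref{key}.

\subsection{Case of a subsolution of finite energy}

Here we adapt the arguments of \cite{BGO} and \cite{Po} to the difference $u-v$.

\begin{proposition}\label{fin}
Assume (\ref{H}) with $p-1<q\le p$. Let $v\in W_0^{1,p}(\Omega)$ with $\Delta_pv\in\M_b(\Omega)$, and $0\le\sigma\in\M_b^p(\Omega)$. Then (\ref{P}) with $\mu=-\Delta_pv+H[v]+\sigma$ has an R-solution $u\ge v$ such that, for any $0\le\zeta\in C^1(\R^N)$,
\begin{equation}
\int_\Omega|\nabla u|^q\zeta^{q_*}dx\le C\Big(\int_\Omega\zeta^{q_*}d\sigma+\int_\Omega(|\nabla v|^q+\ell)\zeta^{q_*}dx+\int_\Omega|\nabla\zeta|^{q_*}dx\Big), \label{cac}
\end{equation}
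where $C=C(p,q,c_0,c_1)$.
\end{proposition}

\begin{proof}
\textbf{(i) Approximation.} There are nonnegative measures $\sigma_n\in W^{-1,p'}(\Omega)$ increasing to $\sigma$, see \cite{BGO} or \cite[Lemma 2.8]{BGV}. Let $H_n=T_n\circ H$. Given $g$ with $|g|\le n$, let $z\in W_0^{1,p}(\Omega)$ solve
\[
-\Delta_pz+g=-\Delta_pv+H_n[v]+\sigma_n .
\]
The map $g\mapsto H_n[\max(z,v)]$ is continuous and compact from $\{g\in L^{p'}(\Omega):|g|\le n\}$ into itself. By the Schauder theorem it has a fixed point; call $u_n$ the corresponding $z$. The test function $(v-u_n)^+$ shows that $u_n\ge v$. Set
\[
w_n=u_n-v,\qquad B_n=A(\nabla u_n)-A(\nabla v),\qquad g_n=H_n[u_n]-H_n[v],
\]
and $f=|\nabla v|^q+\ell$. Then $-\dv B_n+g_n=\sigma_n$, and
\begin{equation}
-Cf\le g_n\le c_1|\nabla u_n|^q+2\ell,\qquad B_n\cdot\nabla w_n\ge\big(\tfrac12|\nabla u_n|^p-C|\nabla v|^p\big)^+ . \label{str}
\end{equation}

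\textbf{(ii) Estimates.} Let $0\le\varphi\in C^1(\R^N)$. We test with $\varphi T_\varepsilon(w_n)/\varepsilon$ and let $\varepsilon\to0$. Since $B_n=0$ and $g_n=0$ a.e.\ on $\{w_n=0\}$, we find
\begin{equation}
\int_\Omega(B_n\cdot\nabla\varphi+g_n\varphi)\,dx\le\int_\Omega\varphi\,d\sigma. \label{sub}
\end{equation}
With $\varphi=1$ this shows that $(g_n)$ is bounded in $L^1(\Omega)$. By Theorem \ref{known}(i), along a subsequence $u_n\to u\ge v$, $B_n\to B=A(\nabla u)-A(\nabla v)$ and $g_n\to g=H[u]-H[v]$ a.e., and $B_n\to B$ in $L^1(\Omega)$. By the Fatou lemma, $g\in L^1(\Omega)$ and (\ref{sub}) holds for $B,g$. The choice $\varphi=\zeta^{q_*}$, with (\ref{H}) and the Young inequality, gives (\ref{cac}).

In the rest of the proof the constants may depend on $v$, $\ell$ and $\sigma$. The test function $T_j(w_n)$ and (\ref{str}) give
\begin{equation}
\int_{\{w_n\le j\}}(|\nabla u_n|^p+|\nabla w_n|^p)\,dx\le Cj\qquad\forall j\ge1. \label{tj}
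\end{equation}

\textbf{(iii) Convergence for $q<p$.} We test with $T_1((w_n-j)^+)$, which is at most $T_j(w_n)/j$, and get
\[
\int_{\{w_n>j+1\}}|g_n|\,dx\le\int_\Omega\frac{T_j(w_n)}{j}\,(d\sigma+Cf\,dx).
\]
By (\ref{tj}) and (\ref{diff}), the right-hand side tends to $0$ as $j\to\infty$, uniformly in $n$. For fixed $j$, the functions $g_n\chi_{\{w_n\le j+1\}}$ are equi-integrable, by (\ref{str}), (\ref{tj}) and $q<p$. Hence $g_n\to g$ in $L^1(\Omega)$, and Theorem \ref{known}(ii) shows that $u$ is an R-solution.

\textbf{(iv) Convergence for $q=p$.} Now $u\in W_0^{1,p}(\Omega)$, so it is enough to prove that $-\dv B+g\ge\sigma$ in $\mathcal D'(\Omega)$. Let $\kappa=2c_1$, so that $\kappa B_n\cdot\nabla w_n-g_n\ge-Cf$. For $0\le\psi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$, the test function $e^{-\kappa w_n}\psi$ gives
\[
\int_\Omega e^{-\kappa w_n}B_n\cdot\nabla\psi\,dx=\int_\Omega(\kappa B_n\cdot\nabla w_n-g_n)e^{-\kappa w_n}\psi\,dx+\int_\Omega e^{-\kappa w_n}\psi\,d\sigma_n .
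\]
By (\ref{tj}), $e^{-\kappa w_n}B_n$ converges weakly in $L^{p'}(\Omega)$ and $e^{-\kappa w_n}\psi$ converges weakly in $W_0^{1,p}(\Omega)$. We use the Fatou lemma and $\sigma_n\ge\sigma_i$ for $n\ge i$, and then let $i\to\infty$. With $w=u-v$ we obtain
\[
\int_\Omega e^{-\kappa w}B\cdot\nabla\psi\,dx\ge\int_\Omega(\kappa B\cdot\nabla w-g)e^{-\kappa w}\psi\,dx+\int_\Omega e^{-\kappa w}\psi\,d\sigma .
\]
Take $\psi=e^{\kappa T_j(w)}\varphi$ with $0\le\varphi\in\mathcal D(\Omega)$, and let $j\to\infty$. The integrable term $\kappa\varphi B\cdot\nabla w$ appears on both sides, and the inequality follows.
\end{proof}

\subsection{An equi-integrability lemma}

In the next lemma we test the equation with a weighted sum of truncates at Lipschitz heights. The idea of summing over the Lipschitz constants comes from the Lipschitz truncation method, see \cite{Le}. Here the heights are built from a fixed majorant of the solutions, and not from the solutions themselves.

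\begin{lemma}\label{key}
Let $p-1<q<p$, $\gamma\in\M_b^+(\R^N)$ and $0\le F\in L^s(\R^N)$. Set
\begin{equation}
b(x,r)=\Big(r^{1-N}\gamma(B(x,2r))+r^{-N}\int_{B(x,2r)}F\,dy\Big)^{\frac1{p-1}}. \label{b}
\end{equation}
Let $u_k$ be R-solutions of (\ref{lin}) with data $\beta_k$. Assume that for some $L>0$ and all $k$,
\begin{equation}
|\beta_k|(\Omega)+\int_\Omega|\nabla u_k|^qdx\le L,\qquad |u_k(x)|\le L\Big(1+\int_0^1b(x,r)\,dr\Big)\quad\text{a.e.} \label{hyp}
\end{equation}
Then for any $\delta>0$ there is an open set $E$ with $\Cp_{1,q_*}(E)<\delta$ such that $(|\nabla u_k|^q)$ is equi-integrable in $\Omega\setminus E$.
\end{lemma}

\begin{proof}
The constants below may depend on $\delta$, but not on $k$.

\textbf{(i) The sets $U_j$.} By (\ref{weak}) we can fix $a$ such that the complement of the closed set $Z=\{\W_{q_*}[\gamma]\le a\}$ has capacity less than $\delta/2$. For $j\ge0$, let $U_j$ be the union of the balls $B(x,r)$ such that $x\in Z$, $r\le1$ and $b(x,r)>2^j$. These open sets decrease with $j$. We claim that
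\begin{equation}
\sum_{j\ge0}2^{jq}|U_j|<\infty. \label{sum}
\end{equation}
Let $r_i=2^{-i}$, and let $MF\in L^s(\R^N)$ be the maximal function of $F$. If $y\in B(x,r)$ with $x\in Z$ and $r_{i+1}<r\le r_i$, then $B(x,2r)\subset B(y,3r_i)$ and $\dist(y,Z)<r_i$. Therefore
\[
\sum_j2^{jq}\chi_{U_j}(y)\le C\,MF(y)^s+C\sum_{i\ge0}\chi_{\{\dist(y,Z)<r_i\}}\big(r_i^{1-N}\gamma(B(y,3r_i))\big)^s .
\]
By the Fubini theorem, the integral of the last sum is $\int\Theta\,d\gamma$, where
\[
\Theta(z)=\sum_{i\ge0} r_i^{(1-N)s}\int_{\{|y-z|<3r_i,\ \dist(y,Z)<r_i\}}\gamma(B(y,3r_i))^{s-1}dy.
\]
Let $z'$ be a point of $Z$ nearest to $z$. For $y$ in the domain of integration we have $|z-z'|<4r_i$, hence $B(y,3r_i)\subset B(z',10r_i)$. Since $(1-N)s+N=(s-1)(q_*-N)$ and $s-1=1/(q_*-1)$,
\[
\Theta(z)\le C\sum_{i\ge0}\big(r_i^{q_*-N}\gamma(B(z',10r_i))\big)^{\frac1{q_*-1}}\le C\big(\W_{q_*}[\gamma](z')+\gamma(\R^N)^{s-1}\big)\le C.
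\]
This proves (\ref{sum}). In particular $G=1+\sum_{j\ge0}2^j\chi_{U_j}$ satisfies $G^q\in L^1(\Omega\cup U_0)$.

\textbf{(ii) Lipschitz heights.} Let $d_i=\dist(\cdot,\R^N\setminus U_i)$. If $x\in Z$, $r\le1$ and $b(x,r)>2^i$, then $r\le d_i(x)$. As $b\le1+\sum_{i\ge0}2^i\chi_{\{b>2^i\}}$, we get $\int_0^1b(x,r)dr\le1+\sum_{i\ge0}2^id_i(x)$ on $Z$. Define the Lipschitz functions
\[
V_j=L\Big(3+\sum_{0\le i<j}2^id_i\Big),\qquad j\ge0.
\]
If $G(x)\le2^j$, then $d_i(x)=0$ for all $i\ge j$. So (\ref{hyp}) implies
\begin{equation}
|u_k|<V_j\quad\text{a.e.\ in }\Omega\cap Z\cap\{G\le2^j\}. \label{below}
\end{equation}
Moreover $|\nabla V_j|\le L\min(2^j,G)\chi_{U_0}$. Let $a_j=2^{j(q-p)}$. Since $-1<q-p<0$,
\[
D:=\sum_{j\ge0}a_j|\nabla V_j|\le CG^{q+1-p}\chi_{U_0}\in L^{q_*}(\R^N).
\]
The partial sums of $\sum a_j(V_j-3L)$ vanish outside $U_0$, which has finite measure, and their gradients are bounded by $D$. By the Poincar\'e inequality they are bounded in $W^{1,q_*}(\R^N)$. Hence, setting $\Psi=\sum a_jV_j$, we can fix $\Lambda$ such that the open set $\{\Psi>\Lambda\}$ has capacity less than $\delta/2$. We take $E=(\R^N\setminus Z)\cup\{\Psi>\Lambda\}$.

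\textbf{(iii) A weighted energy estimate.} Let $u=u_k$, and for an integer $J$ let
\[
\phi=T_\Lambda\Big(\sum_{j\le J}a_j\max(-V_j,\min(V_j,u))\Big).
\]
The function $\phi$ does not change if $u$ is replaced by a high enough truncate. Thus $\phi\in W_0^{1,p}(\Omega)$ and $A(\nabla u)\cdot\nabla\phi\in L^1(\Omega)$. By Lemma \ref{trunc}, $\int_\Omega h_i(u)A(\nabla u)\cdot\nabla\phi\,dx\le\Lambda L$ for all $i$, and therefore $\int_\Omega A(\nabla u)\cdot\nabla\phi\,dx\le\Lambda L$. The truncation $T_\Lambda$ has no effect on $\{\Psi\le\Lambda\}$, so a.e.\ in $\Omega$
\[
A(\nabla u)\cdot\nabla\phi\ge\chi_{\{\Psi\le\Lambda\}}|\nabla u|^p\sum_{j\le J}a_j\chi_{\{|u|<V_j\}}-|\nabla u|^{p-1}D .
\]
We integrate and let $J\to\infty$. At each point we keep only the least $j$ such that $2^j\ge G$. By (\ref{below}),
\[
\int_{\Omega\setminus E}|\nabla u|^p(2G)^{q-p}dx\le\Lambda L+L^{1/s}\|D\|_{L^{q_*}} .
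\]
By the H\"older inequality, $\int_S|\nabla u_k|^qdx\le C(\int_SG^qdx)^{1-q/p}$ for any measurable $S\subset\Omega\setminus E$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by (\ref{nec}), since a solution is a subsolution. Conversely, let $\mu\in\M_b^{q_*}(\Omega)$ and let $v$ be an R-solution with datum $\nu\le\mu$. By (\ref{nec}), $\sigma=\mu-\nu\in\M_b^{q_*}(\Omega)$. If $q=p$, then $q_*=p$ and $v\in W_0^{1,p}(\Omega)$, so Proposition \ref{fin} applies. From now on $q<p$. We set
\[
\alpha=\nu-H[v],\qquad\gamma=|\alpha|+\sigma+(|\nabla v|^q+\ell)\,dx\in\M_b^{q_*}(\Omega),\qquad F=|\nabla v|^{p-1}.
\]

\textbf{(i) Approximation.} Let $v_k$, $\lambda_k^\pm$ be given by Lemma \ref{trunc} with $\beta=\alpha$; note that $\alpha_s=\nu_s$. We have $|v_k|\le|v|$, $|\nabla v_k|\le|\nabla v|$, and $H[v_k]\to H[v]$ in $L^1(\Omega)$.

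We cannot simply mollify $\sigma_s$, because it may cancel a part of $\nu_s^-$, and Theorem \ref{known}(ii) does not allow this. Since $\nu_s\le\mu_s$, we can write
\[
\mu_s^+=\nu_s^++\tau,\qquad\mu_s^-=(1-\theta)\nu_s^-,
\]
where $0\le\tau\le\sigma$ and $\theta$ is a Borel function with values in $[0,1]$. We approximate $\theta$ in $L^1(\nu_s^-)$ by continuous functions. The narrow topology on $\M_b^+(\Omega)$ is metrizable, so a diagonal argument gives continuous functions $\theta_k:\Omega\to[0,1]$ such that $\theta_k\lambda_k^-\to\theta\nu_s^-$ narrowly. For $k\ge2$ let $\rho_k$ be the standard radial mollifier supported in $\overline{B(0,1/k)}$, and set in $\Omega$
\[
\sigma_k=\sigma_0+\theta_k\lambda_k^-+\rho_k*\tau .
\]
Then $0\le\sigma_k\in\M_b^p(\Omega)$ and $\sigma_k(\Omega)\to\sigma(\Omega)$. Proposition \ref{fin}, applied to $v_k$ and $\sigma_k$, gives an R-solution $u_k\ge v_k$ of (\ref{lin}) with datum
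\begin{equation}
\beta_k=h_k(v)\alpha_0+\sigma_0+H[v_k]-H[u_k]+(\lambda_k^++\rho_k*\tau)-(1-\theta_k)\lambda_k^- . \label{bk}
\end{equation}

\textbf{(ii) Sets of small capacity.} By (\ref{cac}) with $\zeta=1$, the sequences $\int_\Omega|\nabla u_k|^qdx$ and $|\beta_k|(\Omega)$ are bounded. Along a subsequence, $u_k\to u\ge v$ and $\nabla u_k\to\nabla u$ a.e., and (\ref{energy}) holds by the Fatou lemma.

For $\zeta\in\mathcal D(\R^N)$ with $0\le\zeta\le1$, (\ref{cac}) and (\ref{lam}) give
\[
\int_\Omega|\nabla u_k|^q\zeta^{q_*}dx\le C\Big(\int(\zeta+\rho_k*\zeta)\,d\gamma+\|F\|_{L^s}\|\nabla\zeta\|_{L^{q_*}}+\|\nabla\zeta\|_{L^{q_*}}^{q_*}\Big).
\]
Mollification does not increase the norm of $W^{1,q_*}$. So by (\ref{diff}), for any $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}
\Cp_{1,q_*}(E)<\delta\quad\Longrightarrow\quad\sup_k\int_{E\cap\Omega}|\nabla u_k|^qdx\le\varepsilon . \label{small}
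\end{equation}
This is obtained first for compact sets $E$, then for Borel sets by inner regularity.

\textbf{(iii) Equi-integrability.} If $p=N$, then $q<q_c$ and $(|\nabla u_k|^q)$ is equi-integrable by Theorem \ref{known}(i). Let $p<N$, and define $b$ by (\ref{b}). From (\ref{bk}),
\[
\beta_k^+\le C\gamma+\lambda_k^++\rho_k*\gamma .
\]
By (\ref{lam}) with $\zeta(y)=h_r(|y-x|)$, we have $r^{1-N}\lambda_k^+(B(x,r))\le b(x,r)^{p-1}$. The same bound holds for $\rho_k*\gamma$ if $r\ge1/k$. If $r<1/k$, then
\[
r^{1-N}(\rho_k*\gamma)(B(x,r))\le Ck^{N-1}\gamma(B(x,2/k))\le Cb(x,r+1/k)^{p-1}.
\]
Hence
\[
\W_p[\beta_k^+](x)=\int_0^1\big(r^{1-N}\beta_k^+(B(x,r))\big)^{\frac1{p-1}}dr\le C\int_0^1b(x,r)\,dr .
\]
By Theorem \ref{known}(iii) this bounds $u_k$ from above. The same theorem gives $u_k\ge-|v|\ge-C(1+\W_p[\gamma])$. Thus (\ref{hyp}) holds. Lemma \ref{key} and (\ref{small}) show that $(|\nabla u_k|^q)$ is equi-integrable in $\Omega$.

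\textbf{(iv) Convergence.} By the Vitali theorem, $H[u_k]\to H[u]$ in $L^1(\Omega)$. In (\ref{bk}), the measures $\lambda_k^++\rho_k*\tau$ and $(1-\theta_k)\lambda_k^-$ converge narrowly to $\mu_s^+$ and $\mu_s^-$. The measure $(h_k(v)-1)\alpha_0$ tends to $0$ in total variation, so its positive and negative parts can be added to these two sequences. Finally $\alpha_0+\sigma_0+H[v]=\mu_0$. By Theorem \ref{known}(ii), $u$ is an R-solution of (\ref{lin}) with datum $\mu-H[u]$.
\end{proof}

\subsection{Some consequences}

The first one identifies the reduced measure, in the terminology that Brezis, Marcus and Ponce \cite{BrMP} introduced for semilinear equations.

\begin{corollary}
Assume (\ref{H}) with $p-1<q\le p$. Write $\mu\in\M_b(\Omega)$ as $\mu_d+\mu_c$, where $\mu_d\in\M_b^{q_*}(\Omega)$ and $\mu_c$ is concentrated on a set of zero $\Cp_{1,q_*}$. If (\ref{P}) has a subsolution, then $\mu_d$ is the largest admissible measure below $\mu$.
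\end{corollary}

\begin{proof}
If $\nu\le\mu$ is admissible, (\ref{nec}) gives $\mu_c\ge0$ and $\nu\le\mu_d$. Then Theorem \ref{main} applies to $\mu_d$.
\end{proof}

\begin{corollary}\label{model}
Let $p-1<q\le p$ and $H=|\xi|^q$.

(i) If (\ref{sou}) has an R-solution for some $\omega\in\M_b(\Omega)$, then (\ref{abs}) has one for every $\mu\in\M_b^{q_*}(\Omega)$ such that $\mu\ge-\omega$. In particular, if $\omega\ge0$, then (\ref{sou}) is solvable for every measure between $0$ and $\omega$.

(ii) If $\mu$ is admissible, so is $\lambda\mu$ for every $\lambda\in[0,1]$.

(iii) For $\mu\in\M_b^+(\Omega)$, problem (\ref{abs}) has a nonnegative R-solution if and only if $\mu\in\M_b^{q_*}(\Omega)$.
\end{corollary}

\begin{proof}
Use (\ref{nec}) and Theorem \ref{main}. The subsolution is $-z$ in (i), $\lambda^{1/(p-1)}u$ in (ii), where $u$ solves (\ref{abs}), and $0$ in (iii).
\end{proof}

\begin{remark}
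For $q\ge1$, problem (\ref{sou}) is solvable if $0\le\omega\le c\,\Cp_{1,q_*}$ with $c=c(N,p,q,\Omega)$ small, see \cite{Ph}, \cite{NP1}, \cite{NP3}. So if also $q\le p$, a measure $\mu\in\M_b^{q_*}(\Omega)$ is admissible for (\ref{abs}) as soon as $\mu^-\le c\,\Cp_{1,q_*}$, whatever the size of $\mu^+$.
\end{remark}

\begin{remark}
Theorem \ref{main} loses no constant. For instance let $\Omega=B(0,1)$ and $q_c<q\le p$, so that $q_*<N$, and let
\[
\lambda_*=\max_{a>0}\big((N-q_*)a-a^s\big)=(q_*-1)^{q_*-1}\Big(\frac{N-q_*}{q_*}\Big)^{q_*}.
\]
For the maximizing $a$, the radial function $v$ with $A(\nabla v)=a|x|^{-q_*}x$ and $v=0$ on $\partial\Omega$ is an R-solution of (\ref{abs}) with datum $-\lambda_*|x|^{-q_*}$. Hence every $\mu\in\M_b^{q_*}(\Omega)$ with $\mu\ge-\lambda_*|x|^{-q_*}$ is admissible. On the other hand, by the Young inequality an admissible measure satisfies
\begin{equation}
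-\int_\Omega\zeta^{q_*}d\mu\le(q_*-1)^{q_*-1}\int_\Omega|\nabla\zeta|^{q_*}dx\qquad\forall\,\zeta\in\mathcal D(\Omega),\ \zeta\ge0. \label{form}
\end{equation}
In view of the best constant in the Hardy inequality, $\lambda_*$ cannot be increased.
\end{remark}

\section{Nonexistence in the case $q>p$}

In this section $q>p$, hence $q_*<p\le N$, and R-solutions of (\ref{P}) belong to $W_0^{1,q}(\Omega)$. We write
\[
\LL u=-\Delta_pu+|\nabla u|^q .
\]
In this range subsolutions are continuous. This was discovered in \cite{CLP}, and in \cite{DP} for weak subsolutions. We recall the short argument.

\begin{lemma}\label{cont}
Let $u\in W^{1,q}_{loc}(\Omega)$ satisfy $\LL u+h\le g$ in $\mathcal D'(\Omega)$, where $h,g\in L^1_{loc}(\Omega)$ are nonnegative. Assume that $\int_{B(x,r)\cap\Omega}g\,dy\le Cr^{N-\theta}$ for all balls, where $q_*\le\theta<q$. Then $u$ is continuous in $\Omega$, and $\int_{B(x,r)}h\,dy\le Cr^{N-\theta}$ whenever $B(x,2r)\subset\Omega$.
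\end{lemma}

\begin{proof}
Let $\zeta\in\mathcal D(B(x,2r))$ be a standard cut-off function, equal to $1$ in $B(x,r)$. The test function $\zeta^{q_*}$ and the Young inequality give
\[
\int_{B(x,r)}\big(\tfrac12|\nabla u|^q+h\big)dy\le\int_{B(x,2r)}g\,dy+Cr^{N-q_*}\le Cr^{N-\theta}.
\]
Since $\theta<q$, the Morrey lemma shows that $u$ is locally H\"older continuous.
\end{proof}

\subsection{Case where $H$ depends on $u$}

We use a potential with a dense set of poles, which forces the solutions to vanish. For this phenomenon in linear Schr\"odinger equations, see \cite{OP}.

\begin{theorem}\label{no1}
For every $q>p$ there is a function $H\ge0$, satisfying (\ref{H}) and $H(x,0,0)=0$, such that no $\mu\in L^\infty(\Omega)\setminus\{0\}$ is admissible. In particular, for $\mu=1$, problem (\ref{P}) has the subsolution $0$ and no R-solution.
\end{theorem}

\begin{proof}
Let $(x_k)$ be dense in $\Omega$, fix $a\in(q_*,N)$, and set
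\[
\ell(x)=\sum_k2^{-k}|x-x_k|^{-a},\qquad H(x,t,\xi)=|\xi|^q+\ell(x)\min(|t|,1).
\]
Let $u$ be a solution with $\mu\in L^\infty(\Omega)$. By Lemma \ref{cont} with $\theta=q_*$, $u$ is continuous and
\[
\int_{B(x_k,r)}\ell\min(|u|,1)\,dx\le Cr^{N-q_*}
\]
for small $r$. Since $a>q_*$, this forces $u(x_k)=0$ for all $k$. Hence $u=0$ and $\mu=0$.
\end{proof}

\subsection{Case of the model problems}

\begin{theorem}\label{no2}
Let $q>p$ and $q_*<N-1$. There exist a measure $\nu$, admissible for (\ref{abs}), and a function $0\le g\in L^\infty(\Omega)$, such that for every $\lambda\neq0$ the equation
\[
-\Delta_pu+|\nabla u|^q=\nu+\lambda g\qquad\text{in }\mathcal D'(\Omega)
\]
has no solution $u\in W^{1,q}_{loc}(\Omega)$.

If $q_*^2<N-1$, one can also have $\nu+g\le0$. Then there are bounded measures $0\le\omega_1\le\omega_2$ such that (\ref{sou}) has an R-solution for $\omega_2$ and none for $\omega_1$.
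\end{theorem}

\begin{remark}
The first condition holds for all $q>p$ if $N\ge p+1$, and the second one if $N\ge p^2+1$. For the Laplacian these are the dimensions $N\ge3$ and $N\ge5$. For the datum $\omega_1$, problem (\ref{sou}) has the subsolution $0$ and a nonnegative supersolution, yet the equation has no solution, with any boundary values.
\end{remark}

We build the datum so that every solution is almost constant on a dense family of circles. Continuity then makes the solution invariant by rotation, and a datum which is not invariant has no solution.

We may assume that $0\in\Omega$. \emph{Invariant} means invariant under the rotations in the variables $(x_1,x_2)$, and a \emph{circle} is an orbit of these rotations. We denote by $\TT\subset\subset\Omega$ an invariant open solid torus, at positive distance from $\{x_1=x_2=0\}$. We set $n=N-1$ and $m=q+1-p>1$, and we fix $K$ such that
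\begin{equation}
0<K<s(n-q_*)/n . \label{K}
\end{equation}
The right-hand side exceeds $1$ exactly when $q_*^2<n$, and in that case we take $K>1$.

\begin{lemma}\label{well}
Let $\Gamma\subset\TT$ be a circle and $d=\dist(\cdot,\Gamma)$. Let $v\in W^{1,q}(\TT)$ be invariant and smooth near $\Gamma$, with $\nabla v\ne0$ on $\Gamma$. For every small $R>0$ there exist an invariant $\tilde v\in W^{1,q}(\TT)$, equal to $v$ in $\{d\ge R\}$, a number $\varepsilon\in(0,R)$, and a Lipschitz function $\phi$ supported in $\{d\le R\}$, with the following properties.

(i) In $\{d<2R\}$ we have $|\nabla\tilde v|^q\le Cd^{-q_*}$ and $\LL\tilde v\le Cd^{-q_*}$, with $C$ independent of $R$. On a dense open invariant subset of $\{d<2R\}$, the function $\tilde v$ is smooth and $\nabla\tilde v\ne0$.

(ii) If $K>1$ and $\LL v<0$ on $\Gamma$, then $\LL\tilde v\le0$ in $\{d<2R\}$, and $\LL\tilde v<0$ on that subset.

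(iii) For every $u\in W^{1,q}(\TT)$,
\[
\varepsilon^{-n}\int_{\{d<\varepsilon\}}|\nabla u|^qdx\le\langle\LL u-\LL\tilde v,\phi\rangle+R\Big(1+\int_\TT|\nabla u|^{p-1}dx\Big).
\]
\end{lemma}

\begin{proof}
Near $\Gamma$, the matrix $D^2d$ has the eigenvalue $0$ in the direction $\nabla d$, the eigenvalue $1/d$ with multiplicity $n-1$, and one bounded eigenvalue. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. In steps (a) and (b), the symbols $o(\cdot)$ refer to $R\to0$.

\textbf{(a) The outer region.} Let $\mathsf a$ denote any symmetric matrix with eigenvalues between $\min(1,p-1)$ and $\max(1,p-1)$. Fix $\kappa\in(0,1/m)$ such that $\kappa\max(1,p-1)<(n-1)\min(1,p-1)$. Define $U$ by
\[
U'(t)=R^2(R/t)^\kappa\big(1-\eta(2t/R)\big),\qquad U(R)=0.
\]
Then $tU'(t)^m\le R$. For small $R$ and some $c>0$,
\[
\tr(\mathsf aD^2(U\circ d))\ge cU'(d)/d\quad\text{if }d\le R/2,\qquad |D^2(U\circ d)|\le CR\quad\text{if }d\ge R/2.
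\]
Choose $\delta<R/4$ such that $U'(2\delta)\ge1/R$. Let $v_\Gamma$ be the value of $v$ on $\Gamma$, and set
\[
\tilde v=v_\Gamma+\eta(d/\delta)(v-v_\Gamma)+U(d)\qquad\text{for }d\ge\delta.
\]

Consider first the points where $d<2R$ and $U'(d)<2\sqrt R$. There $d>2\delta$ and $\nabla\tilde v=\nabla v+o(1)$. Writing $\Delta_p$ in nondivergence form, we get $\LL\tilde v\le\LL v+o(1)$.

Next consider the points where $d>\delta$ and $U'(d)>\sqrt R$. There $d<R/2$ and $U'(d)/d\ge R^{-1/2}$. The function $\tilde v-U(d)$ has a bounded gradient. Its Hessian is $O(1)$ for $d\ge2\delta$ and $O(1/\delta)$ for $d\le2\delta$, hence it is $o(U'(d)/d)$ in both cases. Also $|\nabla\tilde v|^{m+1}\le C(1+U'(d)^{m+1})=o(U'(d)/d)$. Therefore
\[
\tr(\mathsf aD^2\tilde v)>2|\nabla\tilde v|^{m+1}.
\]
In particular the critical set of $\tilde v$ has empty interior in this region. For every $\tau>0$ it follows that
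\[
\dv\big((\tau+|\nabla\tilde v|^2)^{\frac{p-2}2}\nabla\tilde v\big)\ge2(\tau+|\nabla\tilde v|^2)^{\frac{p-2}2}|\nabla\tilde v|^{m+1}.
\]
Letting $\tau\to0$, we get $\LL\tilde v\le-|\nabla\tilde v|^q$ there, in the sense of distributions.

\textbf{(b) The inner region.} Let
\[
\Phi(t)=\Big(a\,t^{(s-1)(n-1)}+\frac{Kt}{n-q_*}\Big)^{1-q_*},
\]
where $a\ge0$ is such that $\Phi(\delta)=U'(\delta)^{p-1}$. This is possible for small $R$, because $\delta U'(\delta)^m\le R$. On $(0,\delta]$ we have
\begin{equation}
(t^{n-1}\Phi)'=Kt^{n-1}\Phi^s,\qquad R^{1-p}\le\Phi(t)\le Ct^{1-q_*}. \label{ode}
\end{equation}
For $\varepsilon<\delta/4$, let $\eta_\varepsilon(t)=\varepsilon^{q_*}+(1-\varepsilon^{q_*})\eta(t/\varepsilon)$. We extend $\tilde v$ continuously to $\{d<\delta\}$ as the function of $d$ such that
\[
X:=A(\nabla\tilde v)=\eta_\varepsilon(d)\Phi(d)\nabla d .
\]
Then $|\nabla\tilde v|^q=|X|^s\le Cd^{-q_*}$, which is integrable since $q_*<n$. The field $A(\nabla\tilde v)$ is continuous across $\{d=\delta\}$, and $t^{n-1}\Phi(t)\to0$ as $t\to0$. So its divergence has no singular part on $\{d=\delta\}$ or on $\Gamma$. Since $\eta_\varepsilon'\ge0$ and $0<\eta_\varepsilon\le1$, (\ref{ode}) gives
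\[
\dv X\ge\eta_\varepsilon(K\Phi^s-C\Phi)\ge(K-o(1))|X|^s .
\]
Thus $\LL\tilde v\le(1-K+o(1))|\nabla\tilde v|^q$ in $\{d<\delta\}$. Together with (a), this proves (i) and (ii), for any $\varepsilon<\delta/4$.

\textbf{(c) The test function.} Now $R$ and $\delta$ are fixed and $\varepsilon\to0$. Set
\[
\phi_0=\exp\Big(-s\int_\varepsilon^{\max(d,\varepsilon)}(\eta_\varepsilon\Phi)^{s-1}dt\Big),\qquad\phi_1=\big(1-\eta(2d/\delta)\big)\phi_0 .
\]
Then $\nabla\phi_0=-s|X|^{s-2}X\phi_0$ in $\{\varepsilon<d<\delta\}$. By (\ref{ode}), $K\Phi^{s-1}$ is the logarithmic derivative of $t^{n-1}\Phi$. So (\ref{K}) gives
\[
\phi_0\le C_{R,\delta}\,\varepsilon^{s(n-q_*)/K}=o(\varepsilon^n)\qquad\text{in }\{\delta/2\le d\le\delta\}.
\]
With $Y=A(\nabla u)$ we have
\[
\langle\LL u-\LL\tilde v,\phi_1\rangle=\int\big((Y-X)\cdot\nabla\phi_1+(|Y|^s-|X|^s)\phi_1\big)dx .
\]
In $\{d>\varepsilon\}$ we use the convexity inequality $|Y|^s-|X|^s\ge s|X|^{s-2}X\cdot(Y-X)$, and obtain
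\[
\langle\LL u-\LL\tilde v,\phi_1\rangle\ge\int_{\{d<\varepsilon\}}(|Y|^s-|X|^s)\,dx-o(\varepsilon^n)\int_{\{\delta/2<d<\delta\}}|Y-X|\,dx .
\]
Finally $\int_{\{d<\varepsilon\}}|X|^sdx\le C\varepsilon^{sq_*+n-q_*}=o(\varepsilon^n)$. Hence (iii) holds with $\phi=\varepsilon^{-n}\phi_1$, for a small $\varepsilon$ independent of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no2}]
\textbf{(i) The starting function.} Let $\psi\in C^1(\overline\Omega)$ be the positive solution of $-\Delta_p\psi=1$ with $\psi=0$ on $\partial\Omega$. Set
\[
v_0=\max\big(-a\psi,\ a'|x|^2-a\psi(0)/2\big).
\]
We take $a>0$ small, and then $a'>0$ small, so that both functions satisfy $\LL\le0$ in $\Omega$ and the second one is negative on $\overline\Omega$. Then $v_0=-a\psi$ near $\partial\Omega$, and $\LL v_0\le0$ by the Kato inequality. Near $0$, $v_0$ equals the second function. We choose $\TT$ in this neighbourhood. On $\TT$ the function $v_0$ is invariant and smooth, $\nabla v_0\ne0$, and $\LL v_0\le-c$ for some $c>0$.

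\textbf{(ii) Construction of $\nu$ and $g$.} Fix $\theta$ with $q_*<\theta<\min(q,n)$. Let $(O_k)_{k\ge1}$ be a list of nonempty sets forming a base for the invariant open subsets of $\TT$, in which each set occurs infinitely often. We construct $v_k\in W_0^{1,q}(\Omega)$, invariant in $\TT$, and a dense open invariant subset of $\TT$ on which $v_k$ is smooth, $\nabla v_k\ne0$, and $\LL v_k<0$ if $K>1$.

Given $v_{k-1}$, choose a circle $\Gamma_k\subset O_k$ in the corresponding dense set, and let $d_k=\dist(\cdot,\Gamma_k)$. Lemma \ref{well} with $R=R_k$ gives $v_k=\tilde v$, $\varepsilon_k$, $\phi_k$ and a constant $C_k$. Set
\[
E_k=\{d_k\le R_k\},\qquad g_k=C_kd_k^{-q_*}\chi_{\{d_k<2R_k\}} .
\]
As $R_k\to0$, we have $v_k\to v_{k-1}$ in $W_0^{1,q}(\Omega)$. Also $g_k\le C_k(2R_k)^{\theta-q_*}d_k^{-\theta}$, with $\theta<n$. So we can choose $R_k\le1/k$ such that $E_k\subset O_k$, $|E_k|\le2^{-k-1}|\TT|$, and
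\begin{gather*}
\|\nabla(v_k-v_{k-1})\|_{L^q}\le2^{-k},\qquad|\langle\LL v_k-\LL v_{k-1},\phi_j\rangle|\le2^{-k}\quad\text{for }j<k,\\
\int_{B(x,r)}g_k\,dy\le2^{-k}r^{N-\theta}\quad\text{for all balls}.
\end{gather*}

Then $v_k\to v$ in $W_0^{1,q}(\Omega)$. By induction $\LL v_k\le g_1+\dots+g_k$, hence $\nu=\LL v$ satisfies $\nu\le\sum g_k$. Thus $\nu$ is a Radon measure. It is bounded, since $v=-a\psi$ near $\partial\Omega$. So $v$ is an R-solution and $\nu$ is admissible. Moreover $\nu$ is invariant in $\TT$.

The set $S=\TT\setminus\bigcup E_k$ is invariant and has positive measure. We set $g=c\chi_{S\cap\{x_1>0\}}$, which is not invariant. If $K>1$, then $\LL v_k\le0$ in $\Omega$, and $\LL v_k\le-c$ in the open set $\TT\setminus\bigcup_{j\le k}E_j$. Hence $\LL v_k\le-c\chi_S$, and in the limit $\nu+g\le0$.

\textbf{(iii) Nonexistence.} Let $u\in W_{loc}^{1,q}(\Omega)$ satisfy $\LL u=\nu+\lambda g$. By Lemma \ref{cont}, $u$ is continuous. Since $g\phi_k=0$,
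\[
\langle\LL u-\LL v_k,\phi_k\rangle=\langle\LL v-\LL v_k,\phi_k\rangle\le2^{-k}.
\]
By Lemma \ref{well}(iii), the mean value of $|\nabla u|^q$ over $\{d_k<\varepsilon_k\}$ tends to $0$. By the Fubini theorem in cylindrical coordinates, there are circles $\Gamma_k'\subset O_k$ on which the oscillation of $u$ tends to $0$. Every circle of $\TT$ is the limit of a subsequence of $(\Gamma_k')$, so $u$ is constant on it. Thus $u$ is invariant in $\TT$, and so is $\lambda g=\LL u-\nu$. This forces $\lambda=0$.

For the last assertion, take $\omega_2=-\nu$ and $\omega_1=-\nu-g$.
\end{proof}

\begin{remark}
We leave two questions open. For $H=|\xi|^q$, we do not know whether Theorem \ref{main} holds in the range $N-1\le q_*<p$, which is empty when $p\le N-1$. Also, the criterion of Theorem \ref{main} is exact, but it involves a subsolution. For $q<p$ and $p\ne2$ we do not know whether, for general signed measures, the subsolution can be replaced by an inequality on $\mu$ alone, of the type (\ref{form}). Note finally that the examples of this section do not concern problem (\ref{abs}) with $\mu\ge0$.
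\end{remark}

\end{document}
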